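\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ham}{Ham}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\newtheorem{ass}[thm]{Assumption}

\begin{document}

\title[Codimension one families of non-displaceable tori]{Codimension one families of non-displaceable Lagrangian tori in $(\CP^1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

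\begin{abstract}
For every $n\ge2$ we construct an $(n-1)$-dimensional family of pairwise disjoint non-displaceable Lagrangian tori in the monotone product $(\CP^1)^n$. The families of Fukaya--Oh--Ohta--Ono and Vianna have dimension at most $\lfloor n/2\rfloor$. Our tori are deformations of a monotone torus, and we show that $n-1$ is the largest dimension that bulk deformations of degree two can detect around any monotone torus. We also answer a question of Vianna: for all $n\ge 2$, even or odd, his torus $\Theta^n_s$ is non-displaceable if and only if $s\ge1/2$. In each of the two families, the tori are superheavy for linearly independent Calabi quasimorphisms.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{FOOO12}, Fukaya--Oh--Ohta--Ono found an interval of disjoint non-displaceable Lagrangian tori in $\CP^1\times\CP^1$. Vianna \cite{Vi} extended this to $X=(\CP^1)^n$, where every factor has area $1$. He defined tori $\Theta^n_s$, $s\in(0,1)$, passing at $s=1/2$ through the monotone twist torus of Chekanov--Schlenk \cite{CS}, and proved that they are non-displaceable when $n$ is even and $s\ge1/2$. The case of odd $n$ was left as \cite[Question~1.2]{Vi}.

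Products of these tori give families of every dimension up to $\lfloor n/2\rfloor$ \cite[Corollary~1.3]{Vi}, and we know of no larger family in $X$ in the literature. Continua have since been found in other monotone manifolds, most recently by Sun \cite{Sun}, who obtains an interval of non-displaceable tori in $\CP^2$. Up to Hamiltonian isotopy, a Lagrangian $n$-torus has $n$ deformation parameters. We show that in $X$ all but one of them can be used without losing non-displaceability.

\subsection{Results}
By an \emph{action-angle chart} we mean a symplectic embedding of $\T^n\times\Omega\subset T^*\T^n$ into $X$, with $\Omega\subset\R^n$ open. Its \emph{fibres} are the images of the tori $\T^n\times\{a\}$.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $s_0\in(1/2,1)$. There are $\delta>0$ and pairwise disjoint non-displaceable Lagrangian tori
\[
L_{s,\eta}\subset(\CP^1)^n,\qquad (s,\eta)\in[1/2,s_0]\times[0,\delta]^{n-2}.
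\]
They are the fibres of an action-angle chart over an $(n-1)$-dimensional box, and $L_{1/2,0}$ is monotone. For $\Psi\in\Ham(X)$ we have $|L_{s,\eta}\cap\Psi(L_{s,\eta})|\ge2^n$ whenever the intersection is transverse.
\end{thm}

These tori sweep out a real hypersurface of $X$. Being disjoint and non-displaceable, no two of them are Hamiltonian isotopic. For the tori of \cite{Vi} we get a complete answer.

\begin{thm}\label{thm:odd}
For every $n\ge2$, the torus $\Theta^n_s$ is non-displaceable if and only if $s\ge1/2$. In that case $|\Theta^n_s\cap\Psi(\Theta^n_s)|\ge2^n$ for all $\Psi\in\Ham(X)$ for which the intersection is transverse.
\end{thm}

As in \cite{FOOO19,Vi}, the Floer theoretic proofs give more. We refer to \cite{EP,FOOO19} for the terminology.

\begin{thm}\label{thm:heavy}
Let $L$ be one of the tori $L_{s,\eta}$, or $\Theta^n_s$ with $s\ge1/2$. There are $\bb\in H^2(X;\Lambda_0)$ and an idempotent $\be\in QH_\bb(X;\Lambda)$ such that $L$ is superheavy for the homogeneous Calabi quasimorphism $\mu^\bb_\be$ and for the quasi-state $\zeta^\bb_\be$. Within each of the two families, these quasimorphisms are linearly independent.
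\end{thm}

The dimension in Theorem~\ref{thm:main} is optimal in two senses.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] In the chart of Theorem~\ref{thm:main}, the non-displaceable fibres close to $L_{1/2,0}$ lie over a finite union of hyperplanes.
\item[(b)] Take any action-angle chart in $X$ whose base is star-shaped about a point with monotone fibre. The fibres whose potential (given by Lemma~\ref{lem:trick}) has a critical point for some bulk deformation of degree two lie over a finite union of hyperplanes.
\end{enumerate}
\end{thm}

Part (b) limits a method, and does not assert that the other fibres are displaceable. In particular, we do not settle the following.

\begin{qu}
Is there an action-angle chart in $(\CP^1)^n$ all of whose fibres are non-displaceable?
\end{qu}

The proofs rest on two ideas. The first is to let the bulk class have a constant term, that is, to use a $B$-field as in Cho \cite{Cho}. The critical points for the product of equators then depend on $n$ arbitrary units $c_1,\dots,c_n$ of the Novikov ring. The torus $\Theta^n_s$ is detected when $c_1+\dots+c_n$ has valuation $s-1/2$. The bulk classes of \cite{Vi} force each $c_i$ to have leading term $\pm1$, which is the source of the parity condition there.

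The second idea is to spend $n-1$ of these parameters on $n-1$ independent cancellations. We do so by mutating the product of equators $3n-5$ times, in a pattern that reproduces itself whenever a new factor $\CP^1$ is used. The effect of a mutation on the potential is the wall-crossing formula of Auroux \cite{Au07,Au09}, Seidel \cite{Sei} and Pascaleff--Tonkonog \cite{PT}. Iterated mutations in higher dimensions were used in \cite{CHW} to distinguish monotone tori in $\CP^n$.

\medskip
Here is the plan of the paper.

In Section~\ref{sec:floer} we recall the critical point criterion, and show that the potential of a monotone fibre governs a whole star-shaped chart.

In Section~\ref{sec:mut} we prove the wall-crossing formula in the presence of a $B$-field.

In Section~\ref{sec:tori} we build the tori $L_{s,\eta}$ and follow the critical points through the construction.

Section~\ref{sec:proof} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:odd}. Theorems~\ref{thm:heavy} and~\ref{thm:sharp} are proved in Sections~\ref{sec:qm} and~\ref{sec:sharp}.

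\section{Floer cohomology and critical points of the potential}\label{sec:floer}

Let $\Lambda$ be the Novikov field of series $\sum a_iT^{\lambda_i}$ with $a_i\in\C$, $\lambda_i\in\R$ and $\lambda_i\to\infty$. It is algebraically closed. The valuation $\val$ of a series is its lowest exponent, $\Lambda_0=\{\val\ge0\}$, and a \emph{unit} is an element of valuation $0$. Write $H_i\in H_2(X)$ for the class of the $i$-th factor.

Let $L\subset X$ be a Lagrangian torus, with the translation invariant spin structure and Maslov class $\mu$. Put $\Gamma_L=H_2(X,L;\Z)/\text{torsion}$. The sequence $H_2(X)\to\Gamma_L\to H_1(L)\to0$ is exact, and $L$ is monotone when $\omega=\mu/4$ on $\Gamma_L$. We use compatible almost complex structures $J$ subject to \cite[Assumption~2.1]{Vi}:

\begin{ass}\label{ass}
Non-constant $J$-holomorphic disks with boundary on $L$ have Maslov index at least $2$, and those of index $2$ are regular.
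\end{ass}

For $\mu(\beta)=2$, let $n_\beta$ be the signed number of such disks in the class $\beta$ through a generic point of $L$. In all cases below only finitely many $n_\beta$ are non-zero. If $L$ is monotone, they are the same for all generic tame $J$, and so are invariant under Hamiltonian isotopy.

\begin{dfn}
A \emph{character} is a homomorphism $z:\Gamma_L\to\Lambda^*$. The \emph{potential} is the Laurent polynomial $W_L(z)=\sum_\beta n_\beta z(\beta)$. We call $z$ \emph{critical} if
\[
\sum_\beta n_\beta\,z(\beta)\,\partial\beta=0\quad\text{in }H_1(L;\Lambda).
\]
Equivalently, $z$ is a critical point of $W_L$ among the characters with the same values $z(H_1),\dots,z(H_n)$.
\end{dfn}

The characters with $\val z=\omega$ are those of the form $z(\beta)=T^{\omega(\beta)}\exp\langle\bb,\beta\rangle$ with $\bb\in H^2(X,L;\Lambda_0)$. For these, $W_L(z)$ is the bulk deformed potential of \cite{FOOO11}. The relative class $\bb$ records both a bulk class in $H^2(X;\Lambda_0)$, also written $\bb$, and a weak bounding cochain in $H^1(L;\Lambda_0)$.

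\begin{thm}[Fukaya--Oh--Ohta--Ono]\label{thm:FOOO}
Suppose that $(L,J)$ satisfies Assumption~\ref{ass} and has a critical character with $\val z=\omega$. Then $HF(L,\bb;\Lambda)\cong H^*(L;\Lambda)$. Consequently $|L\cap\Psi(L)|\ge2^n$ for every $\Psi\in\Ham(X)$ with $\Psi(L)$ transverse to $L$.
\end{thm}

See \cite[Theorem~2.3]{FOOO12} or \cite[Corollary~2.8]{Vi} for the first assertion, and \cite[Theorem~G]{FOOO09} for the second. The constant term of $\bb$ only weights curves by non-zero complex numbers, multiplicatively in their classes. This extension of the theory is due to \cite{Cho}, and is incorporated in \cite{FOOO11} and \cite[Section~17]{FOOO19}.

The next lemma is a form of Fukaya's trick \cite{Fu}; compare \cite{STV}. Consider an action-angle chart with fibres $L_a$, $a\in\Omega\subset H^1(L_0;\R)$, where $\Omega$ is star-shaped about $0$ and $L_0$ is monotone. We identify all the groups $\Gamma_{L_a}$. The area of $\beta$ on $L_a$ is then $\mu(\beta)/4+\langle a,\partial\beta\rangle$.

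\begin{lem}\label{lem:trick}
For each $a\in\Omega$ there is a compatible $J$ such that $(L_a,J)$ satisfies Assumption~\ref{ass} and $W_{L_a}=W_{L_0}$. Hence $(L_a,J)$ has a critical character of valuation $\omega$ if and only if $L_0$ has a critical character $z$ with
\begin{equation}\label{eq:val}
\val z(\beta)=\langle a,\partial\beta\rangle\qquad\text{for all }\beta .
\end{equation}
\end{lem}

\begin{proof}
Choose linear coordinates $(x,y)\in\R\times\R^{n-1}$ with $a$ on the $x$-axis, and dual local angle coordinates $(\theta,\varphi)$. There is a diffeomorphism $(x,y)\mapsto(f(x,y),y)$, supported near the segment $[0,a]$, with $f_x>0$ and sending $a$ to $0$. It induces a diffeomorphism $\psi$ of $X$ with $\psi(L_a)=L_0$.

Take a compatible $J$ with $J\partial_x=\partial_\theta$ and $J\partial_{y_i}=\kappa\,\partial_{\varphi_i}$ on the support of $\psi$. For vectors $v_1,v_2$ tangent to the base, we have there
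\[
\psi^*\omega\big(v_1+Jv_2,\,J(v_1+Jv_2)\big)=q(v_1)+q(v_2),\qquad q(\dot x,\dot y)=f_x\dot x^2+\dot x\,f_y\cdot\dot y+\kappa|\dot y|^2 .
\]
For large $\kappa$ the form $q$ is positive definite, so $\psi_*J$ is $\omega$-tame. Tameness is an open condition, so we may perturb $J$ to be generic. Now $\psi$ identifies the $J$-disks on $L_a$ with the $\psi_*J$-disks on the monotone torus $L_0$. This proves the first claim. The second follows because $z$ is critical exactly when $T^{\mu/4}z$ is.
\end{proof}

\section{Mutation Lemma}\label{sec:mut}

On $\C^2$ put $\xi_i=\pi|\zeta_i|^2$. Let
\[
C_A=\{\xi_1=\xi_2\le A\}\subset\C^2,\qquad D_A=\{\pi|\zeta|^2\le A\}\subset\C .
\]
The map $g=\zeta_1\zeta_2/|\zeta_1|$ presents $D_A\setminus0$, with its standard area form, as the reduction of $C_A\setminus0$ by the circle action $(e^{i\theta}\zeta_1,e^{-i\theta}\zeta_2)$. Fix $A>1/2$. An embedded circle $\gamma\subset\operatorname{int}D_A\setminus0$ enclosing area $1/2$ gives a Lagrangian torus $Y_\gamma=g^{-1}(\gamma)$.

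For $\gamma=\partial D_{1/2}$ this is the product torus $Y=\{\xi_1=\xi_2=1/2\}$, and we write $\beta_1,\beta_2$ for the two coordinate disks. If $\gamma$ does not enclose $0$, we say that $Y_\gamma$ is of \emph{Chekanov type}. In that case let $\beta$ be a lift of the disk bounded by $\gamma$, and let $\alpha$ be a disk in $\C^2$ bounded by an orbit. Then $\omega(\beta)=1/2$, $\mu(\beta)=2$ and $\omega(\alpha)=\mu(\alpha)=0$.

Suppose that a neighbourhood of $C_A\times\T^{n-2}$ in $\C^2\times T^*\T^{n-2}$ is symplectically embedded in $X$. For $Y_\gamma$ of Chekanov type, we call $L'=Y_\gamma\times\T^{n-2}$ a \emph{mutation} of $L=Y\times\T^{n-2}$. Choose a smaller compact neighbourhood $N$, the product of a star-shaped domain and a disk bundle, and put $\Gamma_N=H_2(X,N)/\text{torsion}$. Since $N$ retracts to $\{\mathrm{pt}\}\times\T^{n-2}$, the exact sequences of the triples $(X,L,\T^{n-2})$ and $(X,L',\T^{n-2})$ give
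\[
\Gamma_L=\Z\beta_1\oplus\Z\beta_2\oplus\Gamma_N,\qquad\Gamma_{L'}=\Z\beta\oplus\Z\alpha\oplus\Gamma_N .
\]
In particular $L'$ is monotone if $L$ is.

\begin{lem}\label{lem:mut}
Let $L$ be monotone. Let $z$ be a character of $\Gamma_L$ whose values $z_i=z(\beta_i)$ satisfy $z_1+z_2\ne0$. Define a character of $\Gamma_{L'}$ by
\begin{equation}\label{eq:mut}
z'(\beta)=z_1+z_2,\qquad z'(\alpha)=z_1/z_2,\qquad z'=z\ \text{ on }\Gamma_N .
\end{equation}
Then $W_{L'}(z')=W_L(z)$. If $z$ is critical, so is $z'$.
\end{lem}

For ordinary local systems this is the formula of \cite{PT}. We need characters that are non-trivial on $H_2(X)$, so we give a proof. It follows the strategy of \cite{Sei,PT}, with an area estimate in place of a Donaldson divisor.

\begin{proof}
The map $z\mapsto z'$ is an isomorphism from $\{z_1+z_2\ne0\}$ to $\{z'(\alpha)\ne-1\}$ which preserves the values on $H_2(X)$. So the last claim follows from the identity of potentials. That identity is algebraic, and we may assume that $z$ takes values in $\C^*$.

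Choose a closed complex $2$-form $B$, vanishing on $N$, with $\exp\int B=z$ on $\Gamma_N$. Give $L$ the rank one local system $\rho$ with holonomies $z_1,z_2$ along $\partial\beta_1,\partial\beta_2$. Give $L'$ the one, $\rho'$, with holonomies $z_1+z_2$ and $z_1/z_2$ along $\partial\beta$ and $\partial\alpha$. Both are taken trivial along $\T^{n-2}$. If curves are weighted by $\exp\int B$ times their boundary holonomy, the weights of disks are given by $z$ and $z'$.

\emph{Step 1: the local Floer cohomology.} Two circles in $\operatorname{int}D_A\setminus0$ with the same enclosed area and the same winding number about $0$ are Hamiltonian isotopic there. Such an isotopy lifts to $X$. So we may assume that $L$ and $L'$ lie over two small perturbations of a circle through $0$, which meet in two points and bound two lunes of arbitrarily small area $\epsilon$.

Let $\Sigma=\{\zeta_1\zeta_2=\kappa\}$ be a conic that meets $C_A$ over a point enclosed by both circles, and put $M=(\C^2\setminus\Sigma)\times T^*\T^{n-2}$. Both tori are exact in $M$ for the primitive $\lambda_{\mathrm{std}}-\frac1{4\pi}d\arg(\zeta_1\zeta_2-\kappa)$. Seidel's computation \cite[Proposition~11.8]{Sei}, restated in \cite[Lemma~4.16]{PT}, says that the two $2$-tori have non-zero Floer cohomology in $\C^2\setminus\Sigma$ when their local systems are related as above. It counts the three circles of holomorphic strips over the lunes: two over the lune containing $0$, and one over the other. By the K\"unneth formula,
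\begin{equation}\label{eq:local}
HF_M\big((L,\rho),(L',\rho')\big)\ne0 .
\end{equation}

\emph{Step 2: the Floer complex in $X$.} Make $L'$ transverse to $L$ by a very small Hamiltonian perturbation. The actions in $M$ of the intersection points then differ by less than $2\epsilon$, and any two of these points are joined by a topological strip in $N$ with area in $(-2\epsilon,2\epsilon)$. Since $X$ is simply connected, two strips with the same ends differ by classes in $\Gamma_L$ and $\Gamma_{L'}$, whose areas lie in $\frac12\Z$. So the weighted Floer differential of $(L,L')$ in $X$ splits as
\[
d=d_0+d_1+d_2+\cdots,
\]
where $d_j$ counts the strips whose area is within $2\epsilon$ of $j/2$. For monotone Lagrangians $d^2=\pm(W_L(z)-W_{L'}(z'))\,\mathrm{id}$ \cite{Oh}. This relation holds class by class, so it is compatible with our weights and with the splitting by area. Maslov index $2$ disks have area $1/2$, and therefore
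\begin{equation}\label{eq:curv}
d_0^2=0,\qquad d_0d_1+d_1d_0=\pm\big(W_L(z)-W_{L'}(z')\big)\,\mathrm{id}.
\end{equation}

\emph{Step 3: locality of $d_0$.} Take the almost complex structures to be standard near $\Sigma\times T^*\T^{n-2}$ and on a fixed collar of $\partial N$ in $N$, and generic elsewhere. By the monotonicity lemma, a strip that crosses the collar has area at least some $\hbar>0$ independent of $\epsilon$. Take $\epsilon$ small, with $2\epsilon<\hbar$. Then the strips counted by $d_0$ stay in $N$. By Stokes' theorem they have intersection number zero with $\Sigma\times T^*\T^{n-2}$, so they lie in $M$. Conversely, all Floer strips in $M$ have area less than $2\epsilon$, so they stay in $N$ and are counted by $d_0$.

Thus the cohomology of $d_0$ is the non-zero group \eqref{eq:local}. By \eqref{eq:curv}, the scalar $W_L(z)-W_{L'}(z')$ acts on it by zero, and so vanishes.
\end{proof}

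\begin{rmk}
Orientation conventions in the local computation can only affect the signs of $z_1$ and $z_2$ in $z'(\beta)$. For our spin structures these signs are as stated. To see this, run the same argument in $\C^2$, where the two potentials are $z_1+z_2$ and $z'(\beta)$ \cite[Section~5]{Au07}.
\end{rmk}

\section{The Lagrangian tori $L_{s,\eta}$}\label{sec:tori}

We work in products of three toric surfaces. They are $\C$ with moment map $\xi=\pi|\zeta|^2$, the sphere $\CP^1$ with moment map $h\in[0,1]$, and $T^*S^1$, where $S^1=\R/\Z$, with fibre coordinate $\eta$. The \emph{standard torus} of such a product is the product of the circles $\xi=1/2$, $h=1/2$ and $\eta=0$.

\subsection{Two symplectic maps}
The first lemma is of a kind familiar from symplectic folding \cite{Sch}.

\begin{lem}\label{lem:slit}
For $A,\epsilon>0$ there is a symplectic embedding $\sigma$ of a neighbourhood of $D_A$ into $\C\setminus0$ with $\xi\circ\sigma\le\xi+\epsilon$.
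\end{lem}

\begin{proof}
Choose points $x_j$ with $\xi(x_j)=j\epsilon/3$ for $0\le j\le l$, where $l\epsilon/3>A$. Let $\psi_j$ be a Hamiltonian diffeomorphism that sends $x_j$ to $x_{j-1}$ and is supported in $\{(j-2)\epsilon/3<\xi<(j+1)\epsilon/3\}$. Put $\sigma=\psi_1\circ\dots\circ\psi_l$. Then $\sigma^{-1}(0)=x_l\notin D_A$. If $\psi_j$ is the first of these maps to move a point $\zeta$, then $\xi(\zeta)>(j-2)\epsilon/3$ and $\xi(\sigma(\zeta))<(j+1)\epsilon/3$.
\end{proof}

\begin{lem}\label{lem:flip}
For small $\epsilon>0$ there is a Hamiltonian diffeomorphism $\Phi$ of a neighbourhood of $\{\xi\le h\}$ in $\C\times\CP^1$ which preserves $\xi-h$, is the identity near the point $\xi=h=0$, and satisfies
\[
\xi\circ\Phi\le1-h+\epsilon\qquad\text{on }\{\xi\le h\}.
\]
\end{lem}

\begin{proof}
Identify $\{h>0\}$ with $\{\xi_2<1\}\subset\C^2$, so that $\xi_1=\xi$ and $\xi_2=1-h$. Put $R=\xi_1+\xi_2=1+\xi-h$. Let $S$ be the sphere of complex lines in $\C^2$, with area $1$ and moment map $t=\xi_1/R$.

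The sets $\{t>0\}$ and $\{t<1\}$ are open disks of area $1$, with area coordinates $1-t$ and $t$. So Lemma~\ref{lem:slit} gives a symplectic embedding $\phi$ of $\{t\ge\epsilon\}$ into $\{0<t<1\}$ with $t\circ\phi\le1-t+\epsilon/2$. Any two symplectic embeddings of a closed disk into an open disk differ by a compactly supported Hamiltonian isotopy. Hence $\phi$ extends to the time one map of a Hamiltonian $G_\tau$ on $S$ that vanishes on $\{t\le t_0\}$, for some $t_0>0$. The inequality $t\circ\phi\le1-t+\epsilon$ now holds on all of $S$, being trivial for $t\le\epsilon$.

Let $\chi(R)$ vanish near $0$ and equal $1$ for $R\ge\epsilon$. Consider the Hamiltonian $\chi(R)\,R\,G_\tau$ on $\{R<1+t_0\}$. On its support $\xi_2=(1-t)R\le1-t_0^2$, so it extends by zero across $\{h=0\}$. It Poisson commutes with the proper function $R$. Its time one map $\Phi$ therefore preserves $R$, and covers $\phi$ on each level $R\ge\epsilon$. For $\epsilon\le R\le1$ we get
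\[
\xi\circ\Phi=R\,(t\circ\phi)\le R(1-t)+\epsilon=1-h+\epsilon .
\]
For $R\le\epsilon$ we have $\xi\circ\Phi\le R\le\epsilon$.
\end{proof}

\subsection{Definition of $L_{s,\eta}$}
Fix $s_0\in(1/2,1)$ and consider the compact sets
\begin{align*}
K&=\{\xi\le s_0,\ \xi\le h\}\subset\C\times\CP^1,\\
Q&=\{\xi_1\le s_0,\ \xi_1+\xi_2\le1\}\subset\C^2,\\
P&=\{\xi_1\le s_0,\ \xi_1\le h,\ \xi_2\le h\}\subset\C^2\times\CP^1 .
\end{align*}
Each contains the standard torus. We define three symplectic embeddings, depending on $\epsilon$:
\[
e_1:Q\rightsquigarrow K,\qquad e_2:P\rightsquigarrow Q\times\CP^1,\qquad e_3:K\times S^1\rightsquigarrow P .
\]
Here $S^1\subset T^*S^1$ is the zero section. The arrow means that the map is defined near the source, and sends the source into any prescribed neighbourhood of the target once $\epsilon$ is small enough.

\begin{enumerate}
\item To define $e_1$, place $Q$ in $\C\times\CP^1$ by the toric embedding with $\xi=\xi_2$ and $1-h=\xi_1$, and then apply $\Phi$. The image lies in $\{\xi\le s_0+\epsilon,\ \xi\le h\}$.

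\item The map $e_2$ is $\mathrm{id}_\C\times\Phi$. On $P$ we have $\xi_2\circ e_2\le1-h+\epsilon\le1-\xi_1+\epsilon$. So the image lies in $\{\xi_1\le s_0,\ \xi_1+\xi_2\le1+\epsilon\}\times\CP^1$.

\item Write $\theta_i\in\R/\Z$ for the angles on $(\C^*)^2$. Since
\[
d\xi_1\wedge d\theta_1+d\xi_2\wedge d\theta_2=d\xi_2\wedge d(\theta_1+\theta_2)+d(\xi_1-\xi_2)\wedge d\theta_1,
\]
we may identify $(\C^*)^2$ with a neighbourhood of $\C^*\times S^1$ in $\C^*\times T^*S^1$, with $\xi=\xi_2$ and $\eta=\xi_1-\xi_2$. In these terms $e_3$ is $\sigma:D_{s_0}\to\C^*$ on the factor $\C$, and the identity on $T^*S^1$ and $\CP^1$. On $K\times S^1$ we have $\xi_1\circ e_3=\xi_2\circ e_3\le\min(s_0,h)+\epsilon$.
\end{enumerate}

Begin with the toric inclusion of a neighbourhood of $K\times(\CP^1)^{n-2}$ in $X$, under which $\xi$ is the moment map of the first factor. For $k=2,3,\dots$ precompose successively with
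\[
\begin{aligned}
e_1&:\ Q\times\T^{k-2}\times(\CP^1)^{n-k}&&\rightsquigarrow\ K\times\T^{k-2}\times(\CP^1)^{n-k},\\
e_2&:\ P\times\T^{k-2}\times(\CP^1)^{n-k-1}&&\rightsquigarrow\ Q\times\T^{k-2}\times(\CP^1)^{n-k},\\
e_3&:\ K\times\T^{k-1}\times(\CP^1)^{n-k-1}&&\rightsquigarrow\ P\times\T^{k-2}\times(\CP^1)^{n-k-1}.
\end{aligned}
\]
Here $e_2$ uses the $(k+1)$-st sphere, and every map is extended by the identity on the other factors. At each step we take $\epsilon$ so small that the composition is defined near the new compact set. We stop after applying $e_1$ with $k=n$, which makes $3n-5$ steps in all. The result is a symplectic embedding $\iota$ into $X$ of a neighbourhood of
\[
Q\times\T^{n-2}\subset\C^2\times T^*\T^{n-2}.
\]
Let $\eta_3,\dots,\eta_n$ be the fibre coordinates, in the order of their appearance.

\begin{dfn}
For $s\in[1/2,s_0]$ and $\eta\in[0,\delta]^{n-2}$, with $\delta$ small, put
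\[
L_{s,\eta}=\iota\big(\{\xi_1=s,\ \xi_2=1-s,\ (\eta_3,\dots,\eta_n)=\eta\}\big).
\]
\end{dfn}

Over a small convex neighbourhood of this box, $\iota$ is an action-angle chart.

\subsection{Critical points of the potential of $L_{1/2,0}$}
At each stage of the construction, the image of the standard torus carries the following classes. A factor $\C$ gives a disk. A factor $\CP^1$ gives a lower hemisphere $\{h\le1/2\}$ and an upper hemisphere $\{h\ge1/2\}$. These define classes in $X$, because $K$, $Q$ and $P$ are deformation retracts of their ambient products, by shrinking the factors $\C$ radially. We list the values of a character in the order (disks; lower hemisphere, upper hemisphere).

\begin{lem}\label{lem:steps}
For small $\epsilon$, each step changes the image of the standard torus by a mutation. The rule \eqref{eq:mut} becomes
\begin{align*}
e_1&:\ (m;y,y')\longmapsto\Big(m+y,\ \frac{my'}{m+y}\Big),\\
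e_2&:\ (u,p;x,x')\longmapsto\Big(u,\ \frac{px'}{p+x};\ \frac{xx'}{p+x},\ p+x\Big),\\
e_3&:\ (u,q;y,y')\longmapsto(u+q;\ y,y').
\end{align*}
After $e_3$, the new circle factor bounds a class of area and Maslov index zero, with value $u/q$. The values on $H_2(X)$, and on the classes belonging to the other factors, do not change.
\end{lem}

\begin{proof}
Identify $\C\times\{h<1\}$ with a domain in $\C^2$, now by $\xi_1=\xi$ and $\xi_2=h$. The map $\Phi$ commutes with the circle action of Section~\ref{sec:mut}. It sends the solid torus $\{\xi=h\ge1/2\}$ into $C_{1/2+\epsilon}\setminus0$. So it sends the standard torus to a torus $Y_\gamma$ of Chekanov type.

The upper hemisphere class is represented by a meridian disk of this solid torus, so it goes to $\beta$. The difference of the disk and the lower hemisphere has area zero and is bounded by an orbit. Relative classes in $\C\times\CP^1$ are determined by their area and boundary, so this difference goes to $\alpha$. The sum of the two hemispheres is preserved. If $(m;y,y')$ are the old values, then by \eqref{eq:mut} these three classes get the values $m+y$, $m/y$ and $yy'$. Hence the new values are
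\begin{equation}\label{eq:braid}
\Big(\frac{my'}{m+y};\ \frac{yy'}{m+y},\ m+y\Big).
\end{equation}
This gives the rule for $e_2$. It also gives the rule for $e_1$, where the first disk of $Q$ is the upper hemisphere and the second is the disk.

The map $e_3$ sends the standard torus of $\C\times T^*S^1$ to $Y_\gamma$ with $\gamma=\sigma(\partial D_{1/2})$. This circle lies in $D_{1/2+\epsilon}$ and does not enclose $0$. The disk goes to $\beta$ and the new circle to $\partial\alpha$, which gives the third rule.

In all three cases, the target compact set contains the product of $C_{1/2}$ with the standard circles of the other $n-2$ factors. So the previous embedding is defined near $C_A\times\T^{n-2}$ for some $A>1/2$, and we take $\epsilon<A-1/2$. The classes of the other factors lie in $\Gamma_N$.
\end{proof}

Up to the order of its entries, \eqref{eq:braid} is Lusztig's braid move \cite{Lu}.

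It follows that $L_{1/2,0}$ is monotone. Let $\beta_1,\beta_2$ be the two disks of the final copy of $Q$, and let $\alpha_3,\dots,\alpha_n$ be the classes created by the steps $e_3$. Together with the $H_i$ they generate $\Gamma_{L_{1/2,0}}$. Their areas on $L_{s,\eta}$ are $s$, $1-s$ and $\eta_3,\dots,\eta_n$.

\begin{prp}\label{prp:crit}
Given $c_1,\dots,c_n\in\Lambda^*$, put $u_2=c_1+c_2$ and $p_2=c_1c_2/u_2$. For $2\le k<n$ put
\begin{equation}\label{eq:rec}
v_{k+1}=\frac{u_k}{c_{k+1}}+\frac{u_k}{p_k},\qquad u_{k+1}=u_k+c_{k+1},\qquad p_{k+1}=\frac{p_kc_{k+1}(1+v_{k+1})}{u_{k+1}} .
\end{equation}
Assume that $u_k\ne0$ and $v_k\ne0,-1$ for all $k$. Then $L_{1/2,0}$ has a critical character with
\[
z(H_i)=c_i^2,\qquad z(\beta_1)=u_n,\qquad z(\beta_2)=p_n,\qquad z(\alpha_k)=v_k .
\]
\end{prp}

\begin{proof}
The initial torus is the product of equators. Its potential is $\sum_i(x_i+x_i')$, where $x_i,x_i'$ are the values on the hemispheres and $x_ix_i'=z(H_i)$. So $x_i=x_i'=c_i$ is critical. The first step gives the values $(u_2,p_2)$.

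Suppose that we have reached the values $(u,p)=(u_k,p_k)$, and let $c=c_{k+1}$. The step $e_2$ gives $(u,q;y,y')$ with
\[
q=\frac{pc}{p+c},\qquad y=\frac{c^2}{p+c},\qquad y'=p+c .
\]
The step $e_3$ gives the new value $u/q=v_{k+1}$ and the disk value $m=u+q=q(1+v_{k+1})$. Finally $e_1$ gives $m+y=u+c=u_{k+1}$ and $my'/(m+y)=p_{k+1}$. The three sums $p+c$, $u+q$ and $m+y$ are non-zero by hypothesis. By Lemma~\ref{lem:mut}, the character stays critical at every step.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:odd} -- choice of the bulk}\label{sec:proof}

We now prescribe the values $v_k$ and solve for the $c_i$. Put $r_k=u_k/p_k$. The first equation of \eqref{eq:rec} says that $c_{k+1}=u_k/(v_{k+1}-r_k)$. The other two then give
\begin{equation}\label{eq:r}
u_{k+1}=u_k\,\frac{1+v_{k+1}-r_k}{v_{k+1}-r_k},\qquad r_{k+1}=\frac{r_k\,(1+v_{k+1}-r_k)^2}{(1+v_{k+1})(v_{k+1}-r_k)} .
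\end{equation}

\begin{lem}\label{lem:cubic}
Let $v,r'\in\Lambda_0$, with $1+v$ a unit. Then the equation
\[
r(1+v-r)^2=r'(1+v)(v-r)
\]
has a solution for which $r$ and $v-r$ are units.
\end{lem}

\begin{proof}
The equation is a monic cubic over $\Lambda_0$, so its roots lie in $\Lambda_0$. Their sum $2(1+v)$ is a unit, so some root $r$ is a unit. If $\val(v-r)$ were positive, the left side would be a unit and the right side would not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $(s,\eta)$, and set $v_k=T^{\eta_k}$ and $r_n=T^{2s-1}$. Each $1+v_k$ is a unit. Applying Lemma~\ref{lem:cubic} repeatedly, choose units $r_{n-1},\dots,r_2$ that satisfy the second equation of \eqref{eq:r}, with every $v_{k+1}-r_k$ a unit. Since $r_{k+1}\ne0$, we also have $1+v_{k+1}-r_k\neq0$.

Let $c_1=1$ and let $c_2$ be a root of $(1+c)^2=r_2c$. The two roots lie in $\Lambda_0$ and have product $1$, so $c_2$ is a unit. Then $u_2\ne0$, the ratio $u_2/p_2$ equals $r_2$, and $u_2p_2=c_2$ is a unit.

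Suppose that $k<n$, that $u_k/p_k=r_k$, and that $u_kp_k$ is a unit. As $r_k$ is a unit, so are $u_k$ and $p_k$. Define $c_{k+1}=u_k/(v_{k+1}-r_k)$, which is again a unit. Then \eqref{eq:rec} returns the prescribed $v_{k+1}$. By \eqref{eq:r}, $u_{k+1}\ne0$ and $u_{k+1}/p_{k+1}=r_{k+1}$. Moreover $u_{k+1}p_{k+1}=p_kc_{k+1}(1+v_{k+1})$ is a unit.

At the end, $u_np_n$ is a unit and $u_n/p_n=T^{2s-1}$. So Proposition~\ref{prp:crit} gives a critical character of $L_{1/2,0}$ with
\[
\val z(H_i)=0,\qquad\val z(\beta_1)=s-\tfrac12,\qquad\val z(\beta_2)=\tfrac12-s,\qquad\val z(\alpha_k)=\eta_k .
\]
This is condition \eqref{eq:val} for the fibre $L_{s,\eta}$. Lemma~\ref{lem:trick} and Theorem~\ref{thm:FOOO} complete the proof.
\end{proof}

We turn to $\Theta^n_s$. In affine coordinates $x_i$ on the factors,
\[
\Theta^n_s=\{|x_1|=\dots=|x_n|,\ x_1\cdots x_n\in\gamma\}.
\]
Here $x_1\cdots x_n$ is a coordinate on the reduced sphere of $\{|x_1|=\dots=|x_n|\}$, which has area $1$, and $\gamma\subset\C\setminus\R_{\le0}$ is an embedded circle enclosing reduced area $s$. The Hamiltonian isotopy class depends only on $s$ \cite[Section~4.1]{Vi}.

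The group $\Gamma_{\Theta^n_s}$ has a basis $\beta,\alpha_1,\dots,\alpha_{n-1},H_1,\dots,H_n$, with $\omega(\beta)=s$ and $\omega(\alpha_i)=0$. Put $\alpha_n=0$. By \cite[Propositions~4.5 and~4.7]{Vi}, which build on \cite{Au07,Au09}, the standard complex structure satisfies Assumption~\ref{ass}. The disks of index $2$ lie in the classes $\beta$ and $H_i-\beta-\alpha_i+\alpha_j$ for $1\le i,j\le n$, and each class counts once. With $u=z(\beta)$ and $w_i=z(\alpha_i)$, this reads
\[
W_{\Theta^n_s}=u+\frac1u\Big(\sum_{j=1}^nw_j\Big)\Big(\sum_{i=1}^n\frac{z(H_i)}{w_i}\Big).
\]

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $s\ge1/2$. Take $c_1=\dots=c_{n-1}=1$ and $c_n=-(n-1)-T^{s-1/2}$. These are units because $n\ge2$, and their sum is $c=-T^{s-1/2}$. Define
\[
z(H_i)=Tc_i^2,\qquad w_i=c_i/c_n,\qquad u=T^{1/2}c .
\]
Then $\val z=\omega$. The two sums in the potential are $c/c_n$ and $Tc_nc$. Hence
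\[
u\frac{\partial W}{\partial u}=u-\frac{Tc^2}{u}=0,\qquad w_i\frac{\partial W}{\partial w_i}=\frac1u\Big(\frac{c_i}{c_n}\,Tc_nc-\frac{c}{c_n}\,Tc_ic_n\Big)=0,
\]
and Theorem~\ref{thm:FOOO} applies.

Now let $s<1/2$. The unit disk slit along $\R_{\le0}$ has reduced area $1/2$, so we may choose $\gamma$ inside it. The torus then lies in the product of the open hemispheres $|x_i|<1$, and a rotation of one factor displaces it.
\end{proof}

\section{Calabi quasimorphisms and superheaviness}\label{sec:qm}

\begin{prp}\label{prp:heavy}
Let $L$ and $\bb$ be as in Theorem~\ref{thm:FOOO}. Then $QH_\bb(X;\Lambda)\cong\Lambda^{2^n}$ as a ring, and $L$ is $\mu^\bb_\be$-superheavy and $\zeta^\bb_\be$-superheavy for the unit $\be$ of one of the factors.
\end{prp}

\begin{proof}
By the divisor axiom, $QH_\bb(X;\Lambda)$ is the tensor product of the rings
\[
\Lambda[t_i]\big/\big(t_i^2-Te^{\langle\bb,H_i\rangle}\big)\cong\Lambda\times\Lambda .
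\]
As in \cite[Section~6]{Vi}, consider the linear map $i^*_{\mathrm{qm}}:QH_\bb(X;\Lambda)\to HF(L,\bb;\Lambda)$ of \cite[Section~17]{FOOO19}. It sends $1$ to the unit, which is non-zero. So $i^*_{\mathrm{qm}}(\be)\ne0$ for the unit $\be$ of some field factor. By \cite[Theorem~18.8]{FOOO19}, this condition implies both kinds of superheaviness.
\end{proof}

Section~\ref{sec:proof} shows that the proposition applies to all the tori in Theorem~\ref{thm:heavy}. Within each family the tori are pairwise disjoint; for $\Theta^n_s$ we take the curves $\gamma$ nested, as in \cite{Vi}. Quasimorphisms with pairwise disjoint superheavy Lagrangians are linearly independent \cite[Corollary~1.10 and Section~19]{FOOO19}. This proves Theorem~\ref{thm:heavy}.\qed

\section{Optimality of the dimension}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
We use Chekanov's versal deformations \cite{Ch}. A Lagrangian torus that is $C^1$-close to $L$ is determined up to Hamiltonian isotopy by its flux in $H^1(L;\R)$. Say that $L$ has property (D) if these tori are displaceable for all small fluxes outside a finite union of hyperplanes. The product of equators has (D), since every circle that does not bisect the area of $\CP^1$ is displaceable. By Lemma~\ref{lem:steps}, it is enough to show that (D) passes from $L$ to a mutation $L'$.

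In the notation of Section~\ref{sec:mut}, the map $\zeta_1\zeta_2/\max(|\zeta_1|,|\zeta_2|)$ identifies the reduced space of $\{\xi_1-\xi_2=t\}$ with the standard $\C$. Consider a small flux $(b,t,\eta)$ of $L'$, written with respect to $\partial\beta$, $\partial\alpha$ and $H_1(\T^{n-2})$. It is realised by the product of $\T^{n-2}\times\{\eta\}$ with the invariant torus in the level $t$ over a circle $\gamma'$ close to $\gamma$ and enclosing area $1/2+b$.

If $t\ne0$, the circle action on this level is free, also over the origin. So we can move $\gamma'$ to a round circle centred at $0$ by a Hamiltonian isotopy of $\operatorname{int}D_A$, and lift this isotopy to one supported in $N$. The result is the deformation of $L$ with
\[
\min(\xi_1,\xi_2)=1/2+b,\qquad\xi_1-\xi_2=t
\]
and the same $\eta$. On each side of the hyperplane $t=0$, its flux is an invertible linear function of $(b,t,\eta)$. Hence $L'$ has (D).
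\end{proof}

For part (b) we need a standard fact of tropical geometry \cite[Theorems~3.2.3 and~3.3.5]{MS}. If $V$ is a closed subvariety of dimension $d$ of a complex algebraic torus, then $\val V(\Lambda)$ is a finite union of polyhedral cones, of dimension $d$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Use the notation of Lemma~\ref{lem:trick}. The equations for a critical character of $L_0$ have integer coefficients. They define a closed subvariety $\mathcal C\subset\Hom(\Gamma_{L_0},\C^*)$. We claim that the map
\[
\mathcal C\to(\C^*)^n,\qquad z\mapsto\big(z(H_1),\dots,z(H_n)\big),
\]
has finite fibres.

Suppose that a fibre $V$ has positive dimension. Then $\val V(\Lambda)$ contains a ray. Its points vanish on $H_2(X)$, so they have the form $\langle ta,\partial\,\cdot\,\rangle$, $t\ge0$, for some $a\ne0$. By Lemma~\ref{lem:trick} and Proposition~\ref{prp:heavy}, for every small $t>0$ the torus $L_{ta}$ is superheavy for some $\zeta^\bb_\be$. The numbers $e^{\langle\bb,H_i\rangle}$ are the constant values of $z(H_i)$ on $V$. So only countably many bulk classes occur, and each has $2^n$ field factors. Two of the uncountably many disjoint tori $L_{ta}$ are therefore superheavy for the same quasi-state. This is impossible, because a quasi-state evaluated on a function that is constant on a superheavy set returns that constant. The claim follows.

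Consequently $\mathcal C_1=\mathcal C\cap\{z(H_n)=1\}$ has dimension at most $n-1$. Now let $z\in\mathcal C(\Lambda)$ satisfy \eqref{eq:val} for some $a$. Then $z(H_n)$ is a unit; choose $\lambda$ with $\lambda^2z(H_n)=1$. The character $\lambda^{\mu/2}z$ is critical and has the same valuation as $z$. It lies in $\mathcal C_1(\Lambda)$, since $\mu(H_n)=4$. Thus $\langle a,\partial\,\cdot\,\rangle$ belongs to $\val\mathcal C_1(\Lambda)$, a finite union of cones of dimension at most $n-1$. The map $a\mapsto\langle a,\partial\,\cdot\,\rangle$ is linear and injective, so all such $a$ lie in finitely many hyperplanes.
\end{proof}

\end{document}
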